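# The Kalman–Yakubovich–Popov lemma for systems with multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a deterministic linear system, the Kalman–Yakubovich–Popov lemma equates a linear matrix inequality with positivity of a rational function on the imaginary axis. We prove the corresponding frequency theorem for Itô systems with state- and control-dependent noise, adapted inputs and an indefinite cost. The frequencies are tuples of non-commuting matrices. Matrices of the size of the state space suffice, and smaller ones do not in general. We also express the stochastic $H^\infty$ norm as the supremum norm of a transfer function and construct minimum phase spectral factors. As an application, we show that the scaled small gain test is exact for any number of dynamic uncertainty blocks.

## 1. Introduction

This paper gives a frequency domain criterion for the solvability of the matrix inequality of stochastic linear–quadratic control. We begin with the deterministic statement that it extends.

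Consider $\dot x=Ax+Bu$, with $x\in\mathbb C^n$, $u\in\mathbb C^m$ and $A$ Hurwitz. Write $v=(x,u)$, and let $v^*Mv$ be a Hermitian form of any signature. The input $e^{i\lambda t}u$ has steady state response $e^{i\lambda t}(i\lambda-A)^{-1}Bu$. Evaluating the form on this motion defines the *Popov function* $\Pi(i\lambda)$, a Hermitian $m\times m$ matrix.

**Theorem A** (Kalman–Yakubovich–Popov; see [17, 19]). *There is a Hermitian $P$ with*
$$M+\begin{pmatrix}A^*P+PA&PB\\B^*P&0\end{pmatrix}>0$$
*if and only if $\Pi(i\lambda)\ge\epsilon I$ for some $\epsilon>0$ and all real $\lambda$. If $(A,B)$ is controllable, the non-strict inequality is solvable if and only if $\Pi\geq 0$.*

This one result underlies the bounded real lemma, spectral factorization and the solvability theory of Riccati equations. Now replace the system by the Itô equation
$$dx=(Ax+Bu)\,dt+\sum_{j=1}^d(C_jx+D_ju)\,dw_j,\qquad x(0)=0,\tag{1.1}$$
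with adapted input $u$ and cost
$$J(u)=\mathbb E\int_0^\infty v^*Mv\,dt,\qquad M=\begin{pmatrix}Q&N\\N^*&R\end{pmatrix}.$$
We call the system *stable* if it is exponentially stable in mean square for $u=0$. The matrix inequality becomes $M+\Lambda(P)>0$, where
$$v^*\Lambda(P)v=2\operatorname{Re}x^*P(Ax+Bu)+\sum_j(C_jx+D_ju)^*P(C_jx+D_ju).$$
Its state space theory is well developed [1, 5, 12]. The known solvability criteria are stated in the time domain, as in the following result.

**Theorem B** (Damm–Jacob [6, Theorem 2]). *Let $d=1$, $D_1=0$ and $M=\operatorname{diag}(Q,I)$, and suppose that some feedback $u=Kx$ makes (1.1) stable. The equation*
$$A^*P+PA+C_1^*PC_1+Q-PBB^*P=0\tag{1.2}$$
*has a solution for which $u=-B^*Px$ is stabilizing if and only if, for some $\epsilon>0$, $J(u)\ge\epsilon\|x\|^2$ whenever $u$ and $x$ are square-integrable.*

Frequency criteria for the *stability* of such systems go back to [14, 20]. Dokuchaev [7] found a frequency criterion for the linear–quadratic problem with state-dependent noise, but only for non-random inputs. The white noise approach of Alpay and Levanony [2] has transfer functions, for a model built on Wick products. For (1.1) with adapted inputs, Damm and Jacob observe that "there is no obvious way to define a transfer function", and they offer Theorem B as a substitute for the missing frequency condition. This leaves the following problem.

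**Question 1.** *Does (1.1) have a transfer function and a Popov function for which Theorem A holds?*

We answer this affirmatively. A *frequency of order $k$* is a tuple $\omega=(S,Z_1,\dots,Z_d)$ of $k\times k$ matrices with
$$S+S^*=Z_1Z_1^*+\dots+Z_dZ_d^*.$$
Let $\Omega_k$ be the set of these tuples. The classical frequencies are the points $(i\lambda,0)\in\Omega_1$. For a stable system, put
$$G(\omega)=\Big(I\otimes S-A\otimes I-\sum_jC_j\otimes Z_j\Big)^{-1}\Big(B\otimes I+\sum_jD_j\otimes Z_j\Big).\tag{1.3}$$
There is a unique Hermitian $P_0$ for which the upper left block of $M+\Lambda(P_0)$ vanishes. Write
$$M+\Lambda(P_0)=\begin{pmatrix}0&N_0\\N_0^*&R_0\end{pmatrix},$$
and define
$$\Pi(\omega)=R_0\otimes I+(N_0^*\otimes I)G(\omega)+G(\omega)^*(N_0\otimes I).\tag{1.4}$$
At the points $(i\lambda,0)$ this is the classical Popov function when there is no noise, and it is Dokuchaev's function in the setting of [7]. In general it is the average cost of a random oscillating input (Proposition 1).

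**Theorem** (Theorems 1 and 3). *For a stable system with $n$ states, $M+\Lambda(P)>0$ is solvable if and only if $\Pi\ge\epsilon I$ on $\Omega_n$ for some $\epsilon>0$. If the system is reachable, $M+\Lambda(P)\ge0$ is solvable if and only if $\Pi\ge0$ on $\Omega_n$. The order $n$ cannot be lowered, even with one input and one Wiener process.*

Stabilizable systems reduce to stable ones by feedback, and Proposition 2 gives a version with no hypothesis on the system.

Given an output $y=Hv$, let $\mathbb L$ be the operator $u\mapsto y$ on square-integrable processes. Its norm is the *stochastic $H^\infty$ norm* of Hinrichsen and Pritchard [12]. We define the *transfer function* by
$$\Psi(\omega)=(H\otimes I)\begin{pmatrix}G(\omega)\\I\end{pmatrix}.$$

**Theorem** (Theorem 2). *For a stable system, $\|\mathbb L\|=\sup_{\omega\in\Omega_n}\|\Psi(\omega)\|$.*

Theorem 4 factors every non-negative cost of a stable, reachable system as $J(u)=\|y\|^2$, for a minimum phase output $y$ with at most $m$ components. Theorem 5 uses matrix frequencies to construct destabilizing perturbations, and so computes a structured stability radius exactly.

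Several ingredients come from earlier work. Our duality argument follows Rantzer's proof of Theorem A [17], and the bound on the order is Pataki's dimension count [16]. Ball, Groenewald and Malakorn [3] proved a bounded real lemma for systems indexed by a free monoid. After the change of variables in Section 2.2, their result is close to the part of Theorem 2 that allows all orders. The closest precedent for Theorem 4 is the Fejér–Riesz theorem of Jury and Martin [13] for scalar rational multipliers of the Fock space. They construct the outer complement of a contractive rational function on the state space of that function, and we construct our factor on the original state space as well.

## 2. Background and Notation

### 2.1. Itô systems

Throughout, $n,m,d\ge1$, and $\mathbb K$ is $\mathbb R$ or $\mathbb C$. All matrices, including frequencies, have entries in $\mathbb K$ unless we say otherwise. Thus real frequencies will suffice for real data. The process $w$ is a standard $d$-dimensional Wiener process, and $L^2_w$ is the space of progressively measurable $u$ with $\|u\|^2=\mathbb E\int_0^\infty|u|^2dt<\infty$.

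Itô's formula gives
$$\tfrac{d}{dt}\,\mathbb E\,x^*Px=\mathbb E\,v^*\Lambda(P)v.\tag{2.1}$$
The upper left block of $\Lambda(P)$ is
$$\Lambda_0(P)=A^*P+PA+\sum_jC_j^*PC_j.$$
We use the standard Lyapunov theorem [5, Chapter 1]. The system is stable if and only if $\Lambda_0(P)<0$ for some $P>0$. In that case $\Lambda_0$ is invertible on Hermitian matrices, $\Lambda_0(P)\le0$ implies $P\ge0$, and $\Lambda_0(P)<0$ implies $P>0$.

For a stable system, fix $P_1>0$ with $\Lambda_0(P_1)=-I$. Then $v^*\Lambda(P_1)v\le-\frac12|x|^2+c|u|^2$ for some $c$. By (2.1), the map $u\mapsto x$ is bounded on $L^2_w$ and $\mathbb E|x(t)|^2\to0$. Hence
$$J(u)=\mathbb E\int_0^\infty v^*\big(M+\Lambda(P)\big)v\,dt\qquad\text{for every Hermitian }P.\tag{2.2}$$

The system is *reachable* if no proper subspace of $\mathbb K^n$ contains the ranges of $B,D_1,\dots,D_d$ and is invariant under $A,C_1,\dots,C_d$.

**Lemma 1.** *For any $A$ and $C_j$, if $P\ge0$ and $\Lambda_0(P)\le0$, then $\ker P$ is invariant under $A$ and every $C_j$.*

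*Proof.* If $Px=0$, then $0\ge x^*\Lambda_0(P)x=\sum_j|P^{1/2}C_jx|^2$. So $PC_jx=0$ and $x^*\Lambda_0(P)x=0$. Since $\Lambda_0(P)$ is semi-definite, $0=\Lambda_0(P)x=PAx$. ∎

**Lemma 2.** *If the system is stable and reachable, then $\{P:M+\Lambda(P)\ge0\}$ is compact for every $M$.*

*Proof.* The set is closed. If it were unbounded, normalizing and passing to a limit would give $P\ne0$ with $\Lambda(P)\ge0$. Stability then gives $P\le0$. The lower right block $\sum_jD_j^*PD_j$ is non-negative, so $PD_j=0$ and that block vanishes. The off-diagonal block must then vanish too, so $PB=0$. By Lemma 1 applied to $-P$, the kernel of $P$ is invariant under $A$ and the $C_j$. Reachability gives $P=0$, a contradiction. ∎

### 2.2. Matrix frequencies and the unit row-ball

Bold letters denote vectors in tensor products, such as $\mathbf v=(\mathbf x,\mathbf u)\in\mathbb K^{n+m}\otimes\mathbb K^k$. System matrices act on the first factor and frequency matrices on the second, and we omit identity factors. We also identify $\mathbf v$ with an $(n+m)\times k$ matrix $V$. A $k\times k$ matrix $Z$ then acts as $V\mapsto VZ^{\mathsf t}$, and $\mathbf v^*M\mathbf v=\operatorname{tr}(MVV^*)$.

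Define linear maps from $\mathbb K^{n+m}$ to $\mathbb K^n$ by
$$Ev=\frac{x-Ax-Bu}{\sqrt2},\qquad F_0v=\frac{x+Ax+Bu}{\sqrt2},\qquad F_jv=C_jx+D_ju\quad(1\le j\le d).$$
Then
$$\Lambda(P)=\sum_{j=0}^dF_j^*PF_j-E^*PE.\tag{2.3}$$

Let $\mathbb B_k$ be the set of rows $T=(T_0,\dots,T_d)$ of $k\times k$ matrices with $TT^*=\sum_jT_jT_j^*\le I$. Let $\mathbb S_k$ be the subset where $TT^*=I$. Both sets are compact. The *Cayley transform* of a tuple $(S,Z)$ with $S+S^*\ge\sum_jZ_jZ_j^*$ is
$$T_0=(I+S)^{-1}(I-S),\qquad T_j=\sqrt2\,(I+S)^{-1}Z_j\quad(1\le j\le d).$$
It satisfies
$$I-TT^*=2(I+S)^{-1}\Big(S+S^*-\sum_jZ_jZ_j^*\Big)(I+S^*)^{-1}.$$
Since $I+T_0=2(I+S)^{-1}$, it identifies $\Omega_k$ with $\{T\in\mathbb S_k:\det(I+T_0)\ne0\}$. The other points of $\mathbb S_k$ play the role of infinite frequencies.

A frequency is *irreducible* if its components generate $\mathbb K^{k\times k}$ as a unital algebra. It is equivalent to ask this of the $T_j$.

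**Lemma 3.** *The irreducible frequencies in $\Omega_k$ are dense in $\mathbb S_k$.*

*Proof.* Since $d\ge1$, the Stiefel manifold $\mathbb S_k$ is connected and real analytic. The polynomial $\det(I+T_0)$ does not vanish at $(I,0,\dots,0)$.

Next take $\sqrt2\,T_0$ to be the cyclic shift, $\sqrt2\,T_1=I-2e_1e_1^*$, and the other $T_j$ zero. These generate the full matrix algebra, so some $k^2$ words in the $T_j$ are linearly independent at this point. Their determinant is a second polynomial that is not identically zero on $\mathbb S_k$. Both zero sets are closed and nowhere dense. ∎

We call $\mathbf v$ a *response* at $T\in\mathbb B_k$ if $E\mathbf v=\sum_{j=0}^dT_jF_j\mathbf v$. If $T$ is the Cayley transform of $(S,Z)$, multiplying by $(I+S)/\sqrt2$ turns this equation into
$$S\mathbf x=A\mathbf x+B\mathbf u+\sum_{j=1}^dZ_j(C_j\mathbf x+D_j\mathbf u).\tag{2.4}$$

**Lemma 4.** *Let $\mathbf v$ be a response at $T\in\mathbb B_k$. Put $\boldsymbol\xi=E\mathbf v$ and $\mathbf r_j=F_j\mathbf v-T_j^*\boldsymbol\xi$. Then, for every Hermitian $P$,*
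$$\mathbf v^*\Lambda(P)\mathbf v=\sum_{j=0}^d\mathbf r_j^*P\mathbf r_j+\boldsymbol\xi^*\big(P\otimes(I-TT^*)\big)\boldsymbol\xi.\tag{2.5}$$
*If the system is stable, each $\mathbf u$ determines a unique response $(G(T)\mathbf u,\mathbf u)$. The function $G$ is continuous on $\mathbb B_k$ and extends (1.3).*

*Proof.* Expand the first sum and use $\sum_jT_jF_j\mathbf v=\boldsymbol\xi$. This gives
$$\sum_j\mathbf r_j^*P\mathbf r_j=\sum_j(F_j\mathbf v)^*PF_j\mathbf v-2\boldsymbol\xi^*P\boldsymbol\xi+\boldsymbol\xi^*(P\otimes TT^*)\boldsymbol\xi,$$
and (2.5) follows from (2.3).

If $(\mathbf x,0)$ is a response, then (2.5) with $P=P_1$ gives $-|\mathbf x|^2\ge0$. So the square linear system for $\mathbf x$ is invertible at every $T\in\mathbb B_k$. The remaining claims follow from this and (2.4). ∎

In particular, $\Pi$ and $\Psi$ extend continuously to $\mathbb B_k$.

## 3. Harmonic vectors and the frequency theorem

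**Theorem 1.** *Let (1.1) be stable and let $M$ be Hermitian. The following are equivalent:*

1. *There is a Hermitian $P$ with $M+\Lambda(P)>0$.*
2. *For some $\epsilon>0$, $J(u)\ge\epsilon\|u\|^2$ for all $u\in L^2_w$.*
3. *For some $\epsilon>0$, $\Pi(\omega)\ge\epsilon I$ for all frequencies of all orders.*
4. *For some $\epsilon>0$, $\Pi(\omega)\ge\epsilon I$ for all $\omega\in\Omega_n$.*

*Moreover,*
$$\inf_{u\ne0}\frac{J(u)}{\|u\|^2}=\inf_{\omega\in\Omega_n}\lambda_{\min}\big(\Pi(\omega)\big).\tag{3.1}$$
*If the system is reachable, the four statements remain equivalent with $\ge0$ in (1) and $\epsilon=0$ in (2)–(4).*

Equivalences between (1) and (2) belong to the state space theory cited above. The new content is the passage to (3) and (4). We prepare the two directions separately.

### 3.1. Random sinusoids

For $\omega\in\Omega_k$, the role of $e^{i\lambda t}$ is played by the solution of
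$$d\Xi=\Xi\Big(-S^*dt+\sum_jZ_j^*\,dw_j\Big),\qquad\Xi(0)=I_k.$$
The matrix $Y=\mathbb E\,\Xi^*\Xi$ solves $\dot Y=-SY-YS^*+\sum_jZ_jYZ_j^*$. Hence $Y\equiv I$, which explains the equation defining $\Omega_k$.

**Proposition 1.** *Let the system be stable, $\omega\in\Omega_k$ and $\mathbf u\in\mathbb K^m\otimes\mathbb K^k$. Let $u_1^\tau,\dots,u_k^\tau\in L^2_w$ be the $k$ components of $1_{[0,\tau]}(t)\,\Xi(t)\mathbf u$. Then*
$$\sum_l\|u_l^\tau\|^2=\tau|\mathbf u|^2\qquad\text{and}\qquad\lim_{\tau\to\infty}\frac1\tau\sum_lJ(u_l^\tau)=\mathbf u^*\Pi(\omega)\mathbf u.$$

*Proof.* The first identity follows from $\mathbb E\,\Xi^*\Xi=I$.

Let $X(t)\in\mathbb K^n\otimes\mathbb K^k$ collect the states produced by the $k$ components of $\Xi(t)\mathbf u$, and put $\mathbf x(t)=\mathbb E\,\Xi(t)^*X(t)$. All moments of $\Xi$ and $X$ are locally bounded. Itô's product rule therefore gives
$$\dot{\mathbf x}=\mathcal A\mathbf x+\Big(B+\sum_jD_jZ_j\Big)\mathbf u,\qquad\mathcal A:=A-S+\sum_jC_jZ_j.$$
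Using $S+S^*=\sum_jZ_jZ_j^*$, we compute
$$\mathcal A^*P_1+P_1\mathcal A=\Lambda_0(P_1)-\sum_j(C_j-Z_j^*)^*P_1(C_j-Z_j^*)\le-I.$$
Thus $\mathcal A$ is Hurwitz and $\mathbf x(t)\to G(\omega)\mathbf u$.

Now apply (2.2) with $P=P_0$. The integrand vanishes wherever the input does, so
$$\sum_lJ(u_l^\tau)=\int_0^\tau\big(\mathbf u^*R_0\mathbf u+2\operatorname{Re}\mathbf x(t)^*N_0\mathbf u\big)\,dt.$$
Divide by $\tau$ and compare with (1.4). ∎

### 3.2. Harmonic vectors

We call $\mathbf v\in\mathbb K^{n+m}\otimes\mathbb K^k$ *harmonic of order $k$* if there is a $T\in\mathbb S_k$ with
$$F_j\mathbf v=T_j^*E\mathbf v,\qquad0\le j\le d.$$
Such a vector is a response at $T$ with every $\mathbf r_j=0$. By (2.5), $\mathbf v^*\Lambda(P)\mathbf v=0$ for all $P$.

Let $\mathcal C$ be the cone of matrices $W\ge0$ that are orthogonal to the range of $\Lambda$. By (2.3),
$$\mathcal C=\Big\{W\ge0:\ \sum_jF_jWF_j^*=EWE^*\Big\}.$$

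**Lemma 5.** *A vector $\mathbf v$ is harmonic if and only if $VV^*\in\mathcal C$. Every extreme ray of $\mathcal C$ is generated by a matrix of rank at most $n$.*

*Proof.* We have just seen that harmonic vectors give elements of $\mathcal C$. Conversely, let $VV^*\in\mathcal C$. Then
$$(EV)^*z\longmapsto\big((F_jV)^*z\big)_{j=0}^d,\qquad z\in\mathbb K^n,$$
is a well-defined isometry from a subspace of $\mathbb K^k$ into $\mathbb K^{(d+1)k}$. Extend it isometrically to $\mathbb K^k$, and call its blocks $T_j^{\mathsf t}$. Then $T\in\mathbb S_k$ and $F_jV=EV\overline{T_j}$. This is the matrix form of $F_j\mathbf v=T_j^*E\mathbf v$.

Next let $W=VV^*\in\mathcal C$, where $V$ has $k>n$ independent columns. Consider the real linear map
$$\Theta\longmapsto\sum_jF_jV\Theta V^*F_j^*-EV\Theta V^*E^*$$
from Hermitian $k\times k$ matrices to Hermitian $n\times n$ matrices. Over either field the two dimensions differ by at least $n+1\ge2$. So the kernel contains a $\Theta$ that is not a multiple of $I$. For small $t\neq0$, the matrices $V(I\pm t\Theta)V^*$ lie in $\mathcal C$, average to $W$, and are not multiples of $W$. Hence $W$ is not extreme. ∎

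**Proposition 2.** *For an arbitrary system (1.1), the following are equivalent:*

- *(a) $M+\Lambda(P)>0$ for some Hermitian $P$.*
- *(b) $\operatorname{tr}(MW)>0$ for all non-zero $W\in\mathcal C$.*
- *(c) $\mathbf v^*M\mathbf v>0$ for every non-zero harmonic vector of order $n$.*

*Proof.* (a) implies (c) because $\mathbf v^*\Lambda(P)\mathbf v=0$ for harmonic $\mathbf v$.

Assume (c). The cone $\mathcal C$ is closed and pointed, so each element is a finite sum of generators of extreme rays. By Lemma 5, each generator is $VV^*$ for a harmonic $V$ with exactly $n$ columns, where we add zero columns if needed. This gives (b).

If (a) fails, the affine space $M+\operatorname{Ran}\Lambda$ misses the open cone of positive definite matrices. A separating functional is given by a non-zero $W\ge0$ that is orthogonal to $\operatorname{Ran}\Lambda$ and has $\operatorname{tr}(MW)\le0$. So (b) fails. ∎

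*Proof (of Theorem 1).* (1) implies (2) by (2.2). (2) implies (3), with the same $\epsilon$, by Proposition 1. (3) trivially implies (4). These three implications also hold in their non-strict forms.

Assume (4). By Lemmas 3 and 4, $\Pi\ge\epsilon I$ on all of $\mathbb S_n$. Let $\mathbf v\ne0$ be harmonic at $T\in\mathbb S_n$. Then $\mathbf x=G(T)\mathbf u$, so $\mathbf u\ne0$, and
$$\mathbf v^*M\mathbf v=\mathbf v^*\big(M+\Lambda(P_0)\big)\mathbf v=\mathbf u^*\Pi(T)\mathbf u>0.\tag{3.2}$$
Proposition 2 gives (1).

Replacing $R$ by $R-cI$ replaces $J$ by $J-c\|u\|^2$ and $\Pi$ by $\Pi-cI$. The equivalence of (2) and (4), applied for every real $c$, proves (3.1).

Finally, suppose that the system is reachable and $\Pi\ge0$ on $\Omega_n$. The computation (3.2) gives $\mathbf v^*M\mathbf v\ge0$ for harmonic vectors of order $n$. By Proposition 2, the set $\{P:M+\delta I+\Lambda(P)\ge0\}$ is non-empty for every $\delta>0$. These sets are nested, and they are compact by Lemma 2. Any point of their intersection solves $M+\Lambda(P)\ge0$. ∎

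Suppose that (1.1) is only stabilizable, by a feedback $K$. The substitution $u=Kx+u'$ gives a stable system and changes $M+\Lambda(P)$ by a congruence. So Theorem 1 applies to the Popov function $\Pi_K$ of the new data. This supplies the frequency condition missing from Theorem B.

**Corollary 1.** *In the setting of Theorem B, equation (1.2) has a stabilizing solution if and only if $\Pi_K\ge\epsilon I$ on $\Omega_n$ for some $\epsilon>0$.*

*Proof.* Square-integrable pairs $(x,u)$ correspond exactly to inputs $u'\in L^2_w$. There is a constant $c$ with $\|x\|\le c\|u'\|$ and $J\ge\frac12\|u'\|^2-c\|x\|^2$. Hence $J$ dominates a positive multiple of $\|x\|^2$ if and only if it dominates a positive multiple of $\|u'\|^2$. Apply Theorem B and Theorem 1. ∎

**Remark 1.** The proof of Proposition 2 uses only the form (2.3). It therefore applies unchanged in discrete time, with $Ev=x$ and $F_0,\dots,F_d$ the coefficients of the recursion.

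It also covers coefficients that switch among $s$ values according to a Markov chain with generator $(q_{il})$. Form the direct sum of the $s$ systems and add $\frac12q_{ii}I$ to the $i$th block of $A$. For each $i\ne l$, add a noise coefficient that maps the $i$th state block to the $l$th by $\sqrt{q_{il}}\,I$. The diagonal blocks of the resulting inequality are the usual coupled inequalities
$$M_i+\Lambda_i(P_i)+\operatorname{diag}\Big(\sum_lq_{il}P_l,\,0\Big)>0,$$
and the other blocks vanish when $P$ is block diagonal. So order $sn$ suffices.

## 4. The stochastic $H^\infty$ norm and the order of the frequencies

**Theorem 2.** *For a stable system with output $y=Hv$,*
$$\|\mathbb L\|=\sup_{\omega\in\Omega_n}\|\Psi(\omega)\|=\max_{T\in\mathbb S_n}\|\Psi(T)\|=\sup_{k\geq1}\ \max_{T\in\mathbb B_k}\|\Psi(T)\|.$$

Thus $\|\mathbb L\|$ is the supremum norm of $\Psi$ on the matrix half-space $S+S^*\ge\sum_jZ_jZ_j^*$.

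*Proof.* The second equality follows from Lemma 3. Let $M_\gamma$ be the matrix of the form $\gamma^2|u|^2-|y|^2$.

Suppose that $\gamma>\max_{\mathbb S_n}\|\Psi\|$. Every non-zero harmonic vector of order $n$ satisfies
$$\mathbf v^*M_\gamma\mathbf v=\gamma^2|\mathbf u|^2-|\Psi(T)\mathbf u|^2>0.$$
Proposition 2 and (2.2) give $\|\mathbb L\|\le\gamma$.

Suppose instead that $\gamma>\|\mathbb L\|$. Theorem 1 gives a $P$ with $M_\gamma+\Lambda(P)>0$. The upper left block shows that $\Lambda_0(P)>0$, so $P<0$. By (2.5), every response at every $T\in\mathbb B_k$ has $\mathbf v^*\Lambda(P)\mathbf v\le0$. Hence $\mathbf v^*M_\gamma\mathbf v\ge0$, that is, $\|\Psi(T)\|\le\gamma$. ∎

**Theorem 3.** *Let $n\ge2$. Put $C=\operatorname{diag}(1,\dots,n)$, and let $\Sigma$ be the skew-symmetric tridiagonal matrix with ones on the superdiagonal. Consider*
$$dx=(Ax+e_1u)\,dt+Cx\,dw,\qquad y=e_1^*x,\qquad A=\Sigma-\tfrac12C^2-e_1e_1^*.$$
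*Over either field, this system is stable and reachable, $\|\mathbb L\|=1$, and $\sup_{\Omega_k}\|\Psi\|<1$ for every $k<n$. For some $\gamma<1$, the Popov function of $M_\gamma$ is uniformly positive at all orders $k<n$, although $M_\gamma+\Lambda(P)\ge0$ has no solution.*

*Proof.* The invariant subspaces of $C$ are coordinate subspaces. So $C$ has no non-trivial invariant subspace in common with a tridiagonal matrix whose entries next to the diagonal are all non-zero. In particular, the system is reachable. Direct computation gives
$$v^*\Lambda(I)v=|u|^2-|y|^2-|u-y|^2,\qquad\Lambda_0(I)=-2e_1e_1^*.\tag{4.1}$$

For $u=0$ and any initial state, $\mathbb E|x(t)|^2$ is non-increasing. Let $Y\ge0$ be a limit point of the time averages of $\mathbb E\,x(t)x(t)^*$. Then $\operatorname{tr}Y=\lim\mathbb E|x(t)|^2$ and $AY+YA^*+CYC=0$. Taking the trace of this equation gives $Ye_1=0$. By Lemma 1, $\ker Y$ is invariant under $A^*$ and $C$, so $Y=0$. Since the second moments obey a linear differential equation, they decay exponentially. Thus the system is stable.

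Let $\mathbf v$ be a response at $T\in\mathbb S_k$, with output $\mathbf y$. Equations (4.1) and (2.5) give
$$|\mathbf u|^2-|\mathbf y|^2=|\mathbf u-\mathbf y|^2+\sum_j|\mathbf r_j|^2.$$
So $\|\Psi(T)\|\le1$. Equality occurs at some $T\in\mathbb S_k$ exactly when there is a non-zero harmonic vector of order $k$ with $\mathbf u=\mathbf y$. By Lemma 5, this means that some non-zero $n\times k$ matrix $X$ satisfies
$$\hat AXX^*+XX^*\hat A^*+CXX^*C=0,\qquad\hat A:=\Sigma-\tfrac12C^2.$$
For $k=n$ we may take $X=I$, so $\|\mathbb L\|=1$ by Theorem 2. For any non-zero solution, Lemma 1 shows that $XX^*$ is invertible, so $k\ge n$. By compactness,
$$\beta:=\max_{k<n}\ \max_{T\in\mathbb S_k}\|\Psi(T)\|<1.$$

For $M_\gamma$ we have $P_0=-\frac12I$, and hence $\Pi=\gamma^2I-\frac12(\Psi+\Psi^*)$. Choose $\beta<\gamma^2<1$. Then $\Pi\ge(\gamma^2-\beta)I$ at all orders below $n$. On the other hand, $J$ takes negative values because $\|\mathbb L\|>\gamma$. By (2.2), the matrix inequality has no solution. ∎

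**Remark 2.** Scalar frequencies can miss the gain entirely. Put $\Gamma=(I+S)^{-1}$. Each of $\Gamma^2Z_1\Gamma$ and $\Gamma Z_1\Gamma^2$ is the transfer function of a stable chain of three states. Their difference vanishes on $\Omega_1$ but not on $\Omega_2$, so the corresponding system has $\|\mathbb L\|>0$.

## 5. Spectral factorization

**Theorem 4.** *Let (1.1) be stable and reachable, and suppose that $\Pi\ge0$ on $\Omega_n$. Then there are a Hermitian $P$ and a matrix $H$ with $p\le m$ rows such that*
$$M+\Lambda(P)=H^*H,\qquad J(u)=\|Hv\|^2\quad(u\in L^2_w).$$
*The output $y=Hv$ is minimum phase: $\Psi(S,Z)$ is surjective for all complex matrix tuples with $S+S^*>\sum_jZ_jZ_j^*$.*

The first identity is the stochastic form of the Lur'e equations. Neither $R$ nor $R+\sum_jD_j^*PD_j$ is assumed to be invertible.

*Proof.* By Theorem 1 and Lemma 2, the inequality $M+\Lambda(P)\ge0$ has a solution $P$ of maximal trace. Write $M+\Lambda(P)=H^*H$, where $H$ has $p$ independent rows. The formula for $J$ follows from (2.2). We show that a zero of $\Psi$ would let us increase $P$.

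Let $T$ be a complex row with $\|T\|<1$, and suppose that $\mathbf y^*\Psi(T)=0$. The functional $\mathbf v\mapsto\mathbf y^*H\mathbf v$ vanishes on all responses at $T$. So it equals $\boldsymbol\zeta^*(E-\sum_jT_jF_j)$ for some $\boldsymbol\zeta$. If $Y$ and $X$ are the matrices of $\mathbf y$ and $\boldsymbol\zeta$, this says that
$$X^*E=Y^*H+\sum_{j=0}^dT_j^{\mathsf t}X^*F_j.\tag{5.1}$$

The map $\Gamma\mapsto\sum_jT_j^{\mathsf t}\Gamma\overline{T_j}$ preserves positivity, and it multiplies the trace of a positive matrix by at most $\|T\|^2$. A Neumann series therefore gives $\Gamma>0$ with
$$\Gamma=I+Y^*Y+\sum_jT_j^{\mathsf t}\Gamma\overline{T_j}.$$
It follows that the row
$$\Gamma^{-1/2}\big(Y^*,\ T_0^{\mathsf t}\Gamma^{1/2},\ \dots,\ T_d^{\mathsf t}\Gamma^{1/2}\big)$$
is a contraction. By (5.1), it sends $(Hv,\Gamma^{-1/2}X^*F_0v,\dots,\Gamma^{-1/2}X^*F_dv)$ to $\Gamma^{-1/2}X^*Ev$. With $P'=X\Gamma^{-1}X^*$, we obtain
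$$E^*P'E\le H^*H+\sum_jF_j^*P'F_j.$$
By (2.3), this is $M+\Lambda(P+P')\ge0$. For real data, the entrywise real part of $P'$ satisfies the same inequality and has the same trace.

Maximality now forces $X=0$. Then (5.1) gives $Y^*H=0$, so $Y=0$. Hence $\Psi(T)$ is surjective. Taking $T$ of order one shows that $p\le m$. ∎

## 6. Application to robust stability

Let (1.1) be stable, with output $y=Hv$. Split the input and output into $q$ blocks, $u=(u_1,\dots,u_q)$ and $y=(y_1,\dots,y_q)$. A *perturbation* is a feedback $u_i=\Delta_iy_i$, where each $\Delta_i$ is a stable finite-dimensional system of the form (1.1), driven by the same $w$, whose output depends only on its state. Write $\|\Delta_i\|$ for its stochastic $H^\infty$ norm, and set
$$r=\inf\Big\{\max_i\|\Delta_i\|:\ \text{the closed loop is not stable}\Big\},\qquad\mu=\inf_\theta\|\theta\,\mathbb L\,\theta^{-1}\|.$$
Here $\theta$ multiplies the $i$th input or output block by a scalar $\theta_i>0$.

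**Theorem 5.** *For every number of blocks, and over either field, $r=1/\mu$. The value of $r$ is unchanged if each $\Delta_i$ is required to have at most $n+m$ states.*

The bound $r\ge1/\mu$ is the small gain theorem [9, 12], so the point is the converse. For deterministic time-invariant perturbations, the scaling bound can be strict once there are more than three blocks [8]. Exactness was known for time-varying perturbations of deterministic systems [15, 18], for purely stochastic gains [11], and for the free structured singular value [4]. As in [15, 18], we start from a separation argument. The new step is a narrow-band filter tuned to a matrix frequency.

**Lemma 6.** *Let $\omega\in\Omega_k$ be irreducible, let $\gamma>0$, and let $\mathbf y\in\mathbb K^{p}\otimes\mathbb K^k$ and $\mathbf u\in\mathbb K^{p'}\otimes\mathbb K^k$ satisfy $|\mathbf y|>\gamma|\mathbf u|$. There is a stable system $\Delta$ with $k$ states and output depending only on the state, such that $\|\Delta\|\le1/\gamma$ and the transfer function of $\Delta$ at $\omega$ sends $\mathbf y$ to $\mathbf u$.*

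*Proof.* Let $Y$ and $U$ be the matrices of $\mathbf y$ and $\mathbf u$. Put $a=-\overline S$ and $c_j=\overline{Z_j}$, and define
$$\mathcal K(P)=a^*P+Pa+\sum_jc_j^*Pc_j.$$
The adjoint map $\mathcal K^\dagger(X)=aX+Xa^*+\sum_jc_jXc_j^*$ annihilates $I$, because $\omega$ is a frequency.

If $X$ is Hermitian and $\mathcal K^\dagger(X)=0$, then $X-\lambda_{\min}(X)I$ is positive semi-definite, singular, and also annihilated. By Lemma 1 and irreducibility, it is zero. So $\ker\mathcal K^\dagger=\mathbb RI$, and the range of $\mathcal K$ consists of all Hermitian matrices of trace zero.

The semigroup $e^{t\mathcal K}$ preserves positivity and trace. A limit point of the time averages of $e^{t\mathcal K}(I)$ is therefore a non-zero $\rho\ge0$ with $\mathcal K(\rho)=0$. Lemma 1 and irreducibility give $\rho>0$.

For $\epsilon>0$, define $\Delta$, with state $z$, input $y$ and output $u$, by
$$dz=\big(az+\epsilon\rho^{-1}Y^*(y-Yz)\big)\,dt+\sum_jc_jz\,dw_j,\qquad u=Uz.$$
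We have $S^{\mathsf t}=a+\sum_jc_jZ_j^{\mathsf t}$. So the state matrix $I_k$ and the input matrix $Y$ solve the response equation (2.4) for $\Delta$, with output matrix $U$. It remains to prove stability and the bound on the gain.

Put $\delta=(|\mathbf y|^2-\gamma^2|\mathbf u|^2)/k>0$. The matrix $Y^*Y-\gamma^2U^*U-\delta I$ has trace zero, so it equals $\mathcal K(P_2)$ for some Hermitian $P_2$. For small $\epsilon$, the matrix $P=\epsilon^{-1}\rho+P_2$ is positive definite. Writing $h=y-Yz$, the form $\Lambda(P)$ of the system $\Delta$ is
$$z^*\mathcal K(P_2)z+2\operatorname{Re}(Yz)^*h+2\epsilon\operatorname{Re}z^*P_2\rho^{-1}Y^*h.$$
Since $|Yz|^2+2\operatorname{Re}(Yz)^*h=|y|^2-|h|^2$, this equals
$$|y|^2-\gamma^2|u|^2-\delta|z|^2-|h|^2+2\epsilon\operatorname{Re}z^*P_2\rho^{-1}Y^*h.$$
For small $\epsilon$, it is at most $|y|^2-\gamma^2|u|^2-\frac\delta2|z|^2$. Setting $y=0$ proves stability. Integrating (2.1) gives $\|\Delta\|\le1/\gamma$. ∎

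*Proof (of Theorem 5).* Suppose first that $\max_i\|\Delta_i\|<1/\mu$. Choose $\gamma$ and $\theta$ with $\|\theta\mathbb L\theta^{-1}\|<\gamma$ and $\|\Delta_i\|<1/\gamma$ for all $i$. As in the proof of Theorem 2, there is a $P>0$ for which
$$v^*\Lambda(P)v+\sum_i\theta_i^2\big(|y_i|^2-\gamma^2|u_i|^2\big)$$
is negative definite. Likewise there are $P^{(i)}>0$ for which the form $\Lambda(P^{(i)})$ of $\Delta_i$, plus $\gamma^2|u_i|^2-|y_i|^2$, is negative definite. Add these inequalities, giving the $i$th the weight $\theta_i^2$. The result is the Lyapunov inequality for the closed loop, with matrix $P\oplus\bigoplus_i\theta_i^2P^{(i)}$. Hence $r\ge1/\mu$.

Conversely, let $0<\gamma<\gamma'<\mu$. Let $M_i$ be the matrix of the form $|y_i|^2-\gamma'^2|u_i|^2$, and put $\mathcal C_1=\{W\in\mathcal C:\operatorname{tr}W=1\}$. We claim that some $W\in\mathcal C_1$ has $\operatorname{tr}(M_iW)\ge0$ for every $i$.

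If not, the compact convex set $\{(\operatorname{tr}M_iW)_i:W\in\mathcal C_1\}$ misses the closed positive orthant. Separation gives $t_i\ge0$ with $\sum_it_i\operatorname{tr}(M_iW)<0$ on $\mathcal C_1$. By compactness we may take every $t_i>0$. Apply Proposition 2 and (2.2) to $-\sum_it_iM_i$. With $\theta_i=\sqrt{t_i}$, this gives $\|\theta\mathbb L\theta^{-1}\|\le\gamma'<\mu$, which is impossible. The claim follows.

Write $W=VV^*$ with $k=n+m$ columns. By Lemma 5, $\mathbf v$ is harmonic at some $T\in\mathbb S_k$. By Lemma 4, $\mathbf u\ne0$, and the choice of $W$ gives
$$|(\Psi(T)\mathbf u)_i|\ge\gamma'|\mathbf u_i|\qquad(1\le i\le q).$$
Keep $\mathbf u$ fixed, and use Lemma 3 to replace $T$ by a nearby irreducible $\omega\in\Omega_k$. Then $\mathbf y=\Psi(\omega)\mathbf u$ satisfies $|\mathbf y_i|>\gamma|\mathbf u_i|$ whenever $\mathbf u_i\ne0$. For these $i$, take $\Delta_i$ from Lemma 6. For the others, take $\Delta_i=0$.

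The responses at $\omega$ of the plant and the filters now fit together into a response of the closed loop with no input. This response is non-zero, because $\mathbf u\neq0$ is a linear function of the filter states. By Lemma 4, the closed loop is not stable. Thus $r\le1/\gamma$, using blocks with at most $n+m$ states. Let $\gamma\uparrow\mu$. ∎
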